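\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Full Security with Three Rounds of Random S-Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study substitution-permutation networks on blocks of $k$ characters from a field of size $q$, with independent secret random S-boxes and any fixed MDS mixing matrix. For every constant $k\geq4$ we show that three rounds are almost $t$-wise independent for $t=\Omega(q)$. Both parameters are optimal: two rounds fail at the birthday bound $t=\Theta(\sqrt q)$, and three rounds fail at $t=3q$. Earlier bounds stopped below $\sqrt q$ for general MDS matrices, and at $q^{2/3}$ for four rounds with suitable matrices. We also treat the layout of AES, where four rounds are necessary and sufficient. As a consequence, five rounds (seven in the AES layout) withstand $\Omega(q)$ adaptive encryption and decryption queries.
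\end{abstract}

\section{Introduction}
We study block ciphers that alternate between two operations. The first passes each character of the block through a small permutation, called an S-box. The second mixes the characters with a fixed linear map. Such a cipher is a substitution-permutation network, and AES is the best known example. Suppose that the S-boxes are secret random permutations of an alphabet of size $q$. How many blocks can we encrypt before the ciphertexts stop looking random? And how many rounds does it take to reach that limit?

With a constant number of rounds the key has $O(q\log q)$ bits, so the number $t$ of blocks can be at most $O(q)$. Reaching this limit is known as \emph{full security}. For $t\ll\sqrt q$ the situation is well understood. Once the blocks have been mixed, they are unlikely to share any S-box input, and then the next round makes them almost uniform. Liu, Pelecanos, Tessaro and Vaikuntanathan~\cite{LPTV} analysed how fast this happens, for $t$ almost as large as $\sqrt q$.

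For $t=\Omega(q)$ no such round ever occurs. In every round, a constant fraction of the blocks share an S-box input with another block. We have to show that the whole pattern of these collisions has the right distribution, although the pattern in one round imposes linear relations on the next. Moreover, the S-boxes are permutations, so even the outputs on distinct inputs are far from being independent.

In this paper we show that full security is reached after three rounds, for every MDS matrix of constant width at least four. This is the first round at which the network passes the birthday bound at all.

\subsection{Substitution-permutation networks}
Let $\F$ be a field with $q$ elements. In applications $q=2^b$. A \emph{block} is a vector of $k$ \emph{characters} from $\F$. A \emph{layer} is a map
\[
S(x)=(S_1(x_1),\dots,S_k(x_k)),
\]
where $S_1,\dots,S_k$ are independent uniformly random permutations of $\F$. A matrix $M\in\F^{k\times k}$ is \emph{MDS} if all its square submatrices are invertible, or equivalently if it has maximal branch number. The $r$-round network is
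\[
E_r=S^{(r)}\circ M\circ S^{(r-1)}\circ\cdots\circ M\circ S^{(1)},
\]
with independent layers. Thus we count rounds by counting layers. Round keys would be absorbed by the S-boxes, so we leave them out.

Let $\Omega_t$ be the set of $t$-tuples of distinct blocks. A permutation acts on a tuple block by block. For a random permutation $E$ of the blocks, let $\Delta_t(E)$ be the maximum over $x\in\Omega_t$ of the total variation distance between $E(x)$ and the uniform distribution on $\Omega_t$. If $\Delta_t(E)\leq\delta$, then $E$ is \emph{$\delta$-almost $t$-wise independent}. Note that $\Delta_t(E_r)$ cannot increase with $r$.

Throughout, $k$ and $\eps$ are constants. The $O$-notation may depend on them, but never on $\F$, $M$ or the input.

\subsection{Main Results}
\paragraph{Three rounds suffice:} Our main theorem holds for every input and every MDS matrix.

\begin{thm}\label{main}
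For $k\geq4$ and $0<\eps\leq1/2$ there is a $c>0$ with the following property. For every MDS matrix $M\in\F^{k\times k}$ and every $1\leq t\leq cq$,
\[
\Delta_t(E_3)\leq q^{-1+\eps}.
\]
\end{thm}

\paragraph{Optimality:} Two standard attacks show that neither the number of rounds nor the order of $t$ can be improved.

\begin{thm}\label{lower}
Let $k\geq4$ and let $M$ be MDS. For $t\leq q$,
\[
\Delta_t(E_2)\geq 1-e^{-t(t-1)/(2q)}-t^2/q^k.
\]
For every constant $r$ we have $\Delta_{rq}(E_r)=1-o(1)$ as $q\to\infty$.
\end{thm}

Thus the independence of three rounds is $\Theta(q)$, and any further constant number of rounds can gain only a constant factor.

These are asymptotic statements. Our $c$ is doubly exponentially small in $k$, so we get no numerical guarantee for $q=256$. We do not treat $k=2,3$, and the proofs need the S-boxes to be secret and independent.

\subsection{The Layout of AES}
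AES does not mix all its characters at once. Its block is a $k\times k$ array with $k=4$. Its linear map $L$ (ShiftRows followed by MixColumns) applies an MDS matrix $M$ to the $j$'th cyclic diagonal and writes the result in the $j$'th column, for each $j$. Let $A_r$ consist of $r$ independent layers, each with $k^2$ S-boxes, separated by copies of $L$. For the parameters of AES this is the cipher AES$^*$ of Baign\`eres and Vaudenay~\cite{BV}.

\begin{thm}\label{aes}
For $k\geq4$ and $0<\eps\leq1/2$ there is a $c>0$ such that for every MDS matrix $M\in\F^{k\times k}$ and every $1\leq t\leq cq$,
\[
\Delta_t(A_4)\leq q^{-1+\eps}.
\]
The two bounds of Theorem~\ref{lower} hold with $A_3$ in place of $E_2$ and $A_r$ in place of $E_r$.
\end{thm}

The proof is in Section~\ref{aessec}. It uses only that each diagonal meets each column in exactly one position. The theorem therefore remains true if diagonals and columns swap roles, as they do in the inverse cipher.

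\subsection{Alternatives}
Networks with random S-boxes were studied by Baign\`eres and Vaudenay~\cite{BV}, whose results concern pairs of inputs, and by Miles and Viola~\cite{MV}, who proved security up to a small power of $q$ with a random function as S-box. Liu, Tessaro and Vaikuntanathan~\cite{LTV} proposed almost $t$-wise independence as a target for concrete designs. The work closest to ours is~\cite{LPTV}. It shows that $O(\min\{k,\log t\})$ rounds of $E_r$ give error $q^{-\Theta(k)}$ for $t$ almost as large as $\sqrt q$, and that seven rounds of AES$^*$ are $2^{-128}$-close to pairwise independent. Those bounds have the advantage of being useful for growing $k$ and for concrete parameters.

Another line of work makes the S-box public and keeps only the round keys secret. This is a more demanding model. Cogliati et al.~\cite{CDK} proved birthday security for three rounds with linear mixing, and they passed the birthday bound using non-linear keyed mixing. Gao et al.~\cite{Gao} reached $q^{2/3}$ queries with four rounds and linear maps satisfying suitable conditions. To our knowledge, no constant number of rounds with fixed linear mixing was known to reach $\Omega(q)$, even with secret S-boxes.

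For hash functions there is an analogue of Theorem~\ref{main}. Dahlgaard et al.~\cite{DKRT} showed that double tabulation is likely to be fully random on any given set of $\Omega(q)$ keys. There the tables are random functions, and each entry is as wide as the whole output, so one fresh entry randomizes a key. An S-box entry supplies only one character, and it is drawn without replacement.

Full security results for other constructions from random permutations have been proved with mirror theory~\cite{CDN} and with Fourier analysis~\cite{Dinur}. Our approach is closer to the latter. We follow Eberhard, Manners and Mrazovi\'c~\cite{EMM} in taking the Hoeffding decomposition of the indicator of injectivity and bounding its components through the ranks of systems of collisions. We decompose the statistical test along with it, and we control the many inputs that share an S-box entry using methods from tabulation hashing~\cite{PT,AT}.

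\section{Applications}
Two known composition principles turn our theorems into stronger guarantees. We include their short proofs.

\subsection{Adaptive Attacks}
An adaptive adversary may ask for both encryptions and decryptions, choosing each query after seeing the earlier answers. Its \emph{advantage} is the difference between its acceptance probabilities for the cipher and for a uniformly random permutation. Its running time is unbounded.

\begin{cor}\label{cca}
With $k,\eps,c$ as in Theorems~\ref{main} and~\ref{aes}, an adaptive adversary making at most $cq$ queries has advantage at most $2q^{-1+\eps}$ against $E_5$ and against $A_7$.
\end{cor}

\begin{proof}
Two consecutive layers are distributed as one. Hence $E_5$ is distributed as $G^{-1}\circ F$, where $F$ and $G$ are independent three-round networks with the MDS matrices $M$ and $M^{-1}$. Put $\delta=q^{-1+\eps}$ and $N=|\Omega_t|$, and fix $x,y\in\Omega_t$. For $z\in\Omega_t$ let
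\[
p_z=\min\{1,N\Pr[F(x)=z]\}\quad\text{and}\quad p'_z=\min\{1,N\Pr[G(y)=z]\}.
\]
Both have average at least $1-\delta$ over $z$. Since $p_zp_z'\geq p_z+p_z'-1$,
\[
\Pr[E_5(x)=y]\geq N^{-2}\sum_z p_zp'_z\geq(1-2\delta)/N.
\]
We may assume that the adversary is deterministic and makes exactly $t$ queries, none with a known answer. Each transcript then has at least $1-2\delta$ times the probability it has for a random permutation, so the advantage is at most $2\delta$. For $A_7$ we use two four-round networks in the same way.
\end{proof}

\paragraph{Alternatives:} The composition step is the one of Maurer, Pietrzak and Renner~\cite{MPR}. A direct analysis might save rounds. We do not know whether $E_3$ already has full security against adaptive attacks.

\subsection{Smaller Errors}
\begin{cor}\label{amp}
In the setting of Theorem~\ref{main}, $\Delta_t(E_{2s+1})\leq(2q^{-1+\eps})^s$ for all $s\geq1$. In particular, there is a $c>0$ depending only on $k$ such that $\Delta_t(E_{2k+3})\leq q^{-k}$ for $1\leq t\leq cq$.
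\end{cor}

\begin{proof}
View $E_3$ as a Markov chain on $\Omega_t$. The uniform distribution is stationary, and $s$ steps are distributed as $E_{2s+1}$. The largest distance between two rows of a transition matrix is submultiplicative, and for one step it is at most $2q^{-1+\eps}$. For the last statement take $s=k+1$ and $\eps=1/(2k+2)$, and decrease $c$ so that $q\geq1/c$ is large.
\end{proof}

This is the usual amplification by composition, see e.g.~\cite{KNR}. For constant $k$ it extends the $O(k)$-round bound of~\cite{LPTV} from $t<\sqrt q$ to $t=\Omega(q)$.

\section{Preliminaries}
An MDS matrix has no zero entries, and any $k$ of the $2k$ linear forms $z_1,\dots,z_k,(Mz)_1,\dots,(Mz)_k$ are linearly independent. The uniform distributions on $\Omega_t$ and on $(\F^k)^t$ are within distance $t^2/q^k$.

\begin{lemma}\label{pair}
Let $x\neq x'$ be blocks and let $J$ be a set of positions. The blocks $MS(x)$ and $MS(x')$ agree on $J$ with probability at most $(q-1)^{-|J|}$.
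\end{lemma}

\begin{proof}
Let $D$ be the set of positions where $x$ and $x'$ differ. The entries of $S(x)-S(x')$ on $D$ are independent and uniform in $\F\setminus\{0\}$, and the other entries are zero. If $|J|\geq|D|$, the MDS property makes agreement impossible. Otherwise fix all but $|J|$ of the non-zero entries. At most one choice of the rest gives agreement.
\end{proof}

A \textbf{tabulation function} on $\F^\ell$ is a map $h(x)=\sum_{i=1}^\ell\pi_i(x_i)$, where the $\pi_i$ are independent uniformly random permutations of $\F$. Every character of $MS(x)$ is a tabulation function of $x$. The \textbf{position characters} of $x$ are the pairs $(i,x_i)$.

\begin{lemma}[P\u{a}tra\c{s}cu and Thorup~\cite{PT}]\label{order}
Let $X\subseteq\F^\ell$. The position characters occurring in $X$ can be ordered so that each of them is the last position character of at most $|X|^{1-1/\ell}$ elements of $X$.
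\end{lemma}

Let $K\geq2$ and $0<\beta\leq1$. A tuple with entries in any set is \textbf{$(K,\beta)$-spread} if
\[
\sum_y K^{w(y)}\leq\beta q,
\]
where $y$ ranges over its distinct entries and $w(y)$ is the multiplicity of $y$. Such a tuple has length at most $\beta q$. Conversely, any tuple of at most $\beta q/K$ distinct entries is $(K,\beta)$-spread.

We also need the \textbf{Hoeffding decomposition}. Let $\Psi:\F^{\mathcal S}\to\mathbb R$ for a finite set $\mathcal S$. For $A\subseteq\mathcal S$, let $\Psi_A$ be obtained by averaging $\Psi$ over the coordinates outside $A$, and put
\[
\Psi^A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\Psi_B.
\]
Then $\Psi=\sum_A\Psi^A$, and $\Psi^\emptyset$ is the mean of $\Psi$. The function $\Psi^A$ depends only on the coordinates in $A$, and it averages to zero over any one of them.

Here is how these notions will be used. The first round is only asked to make the characters spread. This is much weaker than randomness, and a tabulation function achieves it on every input. For the last two rounds, both the S-box constraint and the statistical test depend only on which characters are equal. A Hoeffding component of such a function is small unless all its coordinates take part in collisions. The MDS property makes these collisions unlikely, and spreadness limits the number of components that matter.

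\section{Proofs of main results}
The work is done by two technical lemmas, which are proved in Section~\ref{tech}. The first handles the first round.

\begin{lemma}\label{spread}
For all constants $\ell\geq1$, $K\geq2$ and $0<\beta\leq1$ there are $K',\beta'$ such that a tabulation function on $\F^\ell$ maps any given $(K',\beta')$-spread tuple to a $(K,\beta)$-spread tuple with probability $1-O(1/q)$.
\end{lemma}

The second handles the last two rounds. For $u=(u_1,\dots,u_t)\in\Omega_t$, we call an index $a$ \textbf{exceptional} if $u_a$ agrees with some other block of $u$ in at least two positions.

\begin{lemma}\label{two}
For $k\geq4$ and $0<\eps\leq1/2$ there are $K,\beta$ with the following property. Let $u\in\Omega_t$ have $\nu$ exceptional indices, and suppose that $(u_{1,i},\dots,u_{t,i})$ is $(K,\beta)$-spread for every position $i$. Then $E_2(u)$ is within distance $O((1+\nu)q^{-1+\eps})$ of the uniform distribution on $(\F^k)^t$.
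\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Take $K,\beta$ from Lemma~\ref{two} applied with $\eps/2$, and then $K',\beta'$ from Lemma~\ref{spread} applied with $\ell=k$. Let $c\leq\beta'/K'$, fix $x\in\Omega_t$, and put $u=MS^{(1)}(x)\in\Omega_t$.

The tuple $x$ is $(K',\beta')$-spread, so with probability $1-O(1/q)$ all $k$ positions of $u$ are $(K,\beta)$-spread. By Lemma~\ref{pair}, the number of exceptional indices of $u$ satisfies
\[
\E[\nu]\leq t^2\binom k2(q-1)^{-2}=O(1).
\]
The remaining two layers are independent of $u$. Applying Lemma~\ref{two} and averaging over $u$ gives
\[
\Delta_t(E_3)\leq O(1/q)+O(q^{-1+\eps/2})+t^2/q^k.
\]
Since $q\geq1/c$, this is at most $q^{-1+\eps}$ when $c$ is small enough.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{lower}}]
Take $t$ blocks that differ only in the first position. As $M$ has no zero entries, their images under $E_2$ have distinct first characters. For $t$ independent uniform blocks this has probability at most $e^{-t(t-1)/(2q)}$, which gives the first bound.

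For the second, $E_r$ takes at most $(q!)^{rk}\leq2^{-rk(q-1)}q^{rkq}$ values, whereas $|\Omega_{rq}|=(1-o(1))q^{rkq}$.
\end{proof}

\subsection{Proofs of technical lemmas}\label{tech}
The proof of Lemma~\ref{spread} exposes the tables in the order of Lemma~\ref{order}. The bound on collisions inside a group adapts an argument of P\u{a}tra\c{s}cu and Thorup~\cite{PT}. Applying Azuma's inequality over these groups to a statistic of all the bins is a technique of Aamand and Thorup~\cite{AT}. We use the inequality in the following form: a martingale whose increments are bounded in absolute value by $s_1,s_2,\dots$ gains $\tau$ or more with probability at most $\exp(-\tau^2/(2\sum_js_j^2))$.

\begin{proof}[\textbf{Proof of Lemma~\ref{spread}}]
Put $d=(2\ell)^\ell$, $K'=K^{8\ell d}$ and $\beta'=\beta/16$. Let $X$ be the set of entries of the given tuple, with multiplicities $w(x)$. Then $|X|\leq q/2$, and $K^{dw(x)}\leq q^{1/(8\ell)}$ for all $x\in X$.

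Order the position characters by Lemma~\ref{order}. Let the \emph{group} $G_j$ consist of the elements of $X$ whose last position character is the $j$'th, so that $|G_j|\leq q^{1-1/\ell}$. We reveal the corresponding table entries one at a time, and let $\mathcal F_j$ be generated by the first $j$. At most $q/2$ entries of any permutation are revealed. Hence
\begin{equation}\label{unif}
\Pr[h(x)=y\mid\mathcal F_{j-1}]\leq2/q\qquad\text{for } x\in G_j,\ y\in\F.
\end{equation}

Call $G_j$ \emph{bad} if more than $d$ of its elements have the same hash value. The $j$'th entry shifts all of $h(G_j)$ by the same amount, so this event is determined by $\mathcal F_{j-1}$. Among more than $d$ elements there are $2\ell+1$ with pairwise distinct characters in some position. Any such $2\ell+1$ elements have a common hash value with probability at most $(2/q)^{2\ell}$. Therefore some group is bad with probability at most
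\[
\sum_j|G_j|^{2\ell+1}(2/q)^{2\ell}\leq q^{2\ell-1}(2/q)^{2\ell}=4^\ell/q.
\]

Let $L_j(y)$ be the total multiplicity of the elements with hash value $y$ in those of $G_1,\dots,G_j$ that are not bad. For $B\geq1$ put $\Phi_j(B)=\sum_{y\in\F}B^{L_j(y)}$, so that $\Phi_0(B)=q$. In step $j$, a value $y$ receives at most $d$ elements, whose total multiplicity is at most $d$ times the largest among them. Thus
\[
\Phi_j(B)-\Phi_{j-1}(B)\leq Y_j(B):=\sum_{x\in G_j}B^{dw(x)}B^{L_{j-1}(h(x))},
\]
and by~\eqref{unif},
\begin{equation}\label{drift}
\E[Y_j(B)\mid\mathcal F_{j-1}]\leq\frac2q\,\Phi_{j-1}(B)\sum_{x\in G_j}B^{dw(x)}.
\end{equation}

We first take $B=K^{8\ell}$. By~\eqref{drift}, the final value of $\Phi_j(B)$ has expectation at most $qe^{2\beta'}\leq2q$. With probability at least $1-2/q$ it is at most $q^2$, and then
\begin{equation}\label{maxload}
K^{L_j(y)}\leq q^{1/(4\ell)}\qquad\text{for all } j \text{ and } y.
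\end{equation}

Next we take $B=K$. Let $Z_j=Y_j(K)$ if $\Phi_{j-1}(K)\leq2q$ and $\max_yK^{L_{j-1}(y)}\leq q^{1/(4\ell)}$, and let $Z_j=0$ otherwise. Then $0\leq Z_j\leq s_j:=|G_j|q^{3/(8\ell)}$, and $\sum_js_j^2\leq q^{2-1/(4\ell)}$. By~\eqref{drift},
\[
\sum_j\E[Z_j\mid\mathcal F_{j-1}]\leq4\beta'q=\beta q/4.
\]
Azuma's inequality now gives $\sum_jZ_j\leq\beta q/2$, except with probability $\exp(-\beta^2q^{1/(4\ell)}/32)=O(1/q)$.

Suppose that this bound and~\eqref{maxload} hold, and that no group is bad. By induction on $j$, we have $Z_j=Y_j(K)$ and $\Phi_j(K)\leq q+\beta q/2$ for all $j$. The final values $L(y)$ are the multiplicities in the image tuple. As $K\geq2$,
\[
\sum_{y\in h(X)}K^{L(y)}\leq2\sum_{y\in\F}\bigl(K^{L(y)}-1\bigr)\leq\beta q.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{two}}]
Put $\eta=\eps^2/16$ and $K=2^{52k^2/\eta}$. Choose $0<\beta\leq1/(4k)$ so small that
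\begin{equation}\label{beta}
30(2k\beta)^{\eps/8}\leq1/2.
\end{equation}
Recall that $t\leq\beta q$. We may assume that $q$ is large and that $1+\nu\leq q^{1-\eps}$, since otherwise there is nothing to prove.

\paragraph{Step 1: A linear model.}
We refer to the indices $a=1,\dots,t$ as \emph{queries}. Query $a$ \emph{contains} the $k$ \emph{cells} $(i,u_{a,i})$. Let $V$ be the set of all cells, so that $|V|\leq kt\leq q$. Two cells are \emph{adjacent} if some query contains both. Let $\lambda(v)$ be the number of queries containing $v$, and put $\lambda(W)=\sum_{v\in W}\lambda(v)$. By assumption,
\begin{equation}\label{loads}
\sum_{v\in V}K^{\lambda(v)}\leq k\beta q.
\end{equation}

Let $z=(z_v)_{v\in V}$ be independent and uniform in $\F$. We define a set $\mathcal S$ of \emph{slots}. Each slot $s$ has a colour and a linear form $f_s$ in $z$.
\begin{itemize}
\item Each cell $v=(i,\alpha)$ is a \emph{cell slot}, with colour $i$ and form $f_v=z_v$.
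\item Each pair $(a,j)$ of a query and a position is an \emph{output slot}, with colour $k+j$ and form $f_{(a,j)}=\sum_iM_{ji}\,z_{(i,u_{a,i})}$.
\end{itemize}

\emph{The forms of any three distinct slots are linearly independent.} Indeed, suppose that at most three of them have a dependency with all coefficients non-zero. It must involve an output slot. If all its output slots belong to one query, then its cell slots are cells of that query, which contradicts the MDS property. Otherwise it involves output slots of two different queries. In a position where these queries differ, the two forms contain two different variables. The third form, if any, contains at most one variable of that position, so it cannot cancel both.

Fix a test $\mathcal T\subseteq(\F^k)^t$. For $\xi\in\F^{\mathcal S}$ define $\Psi(\xi)=\varphi(\xi)\psi(\xi)$ as follows. The factor $\varphi$ depends on the cell slots. It is the density, relative to the uniform distribution, of a uniformly random assignment giving distinct values to cells of the same colour. The factor $\psi$ depends on the output slots, which we read as a tuple of $t$ blocks. It is the probability that a random layer maps this tuple into $\mathcal T$.

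Writing $f(z)=(f_s(z))_{s\in\mathcal S}$, we have $\E[\Psi(f(z))]=\Pr[E_2(u)\in\mathcal T]$. The mean of $\Psi$ on $\F^{\mathcal S}$ is $|\mathcal T|/q^{kt}$. So it suffices to prove
\begin{equation}\label{goal}
\sum_{A\neq\emptyset}\bigl|\E[\Psi^A(f(z))]\bigr|=O\bigl((1+\nu)q^{-1+\eps}\bigr).
\end{equation}
Call $A\subseteq\mathcal S$ \emph{closed} if each $f_s$ with $s\in A$ is in the span of the other forms of $A$. If $A$ is not closed, then some $f_s(z)$ is uniform and independent of the other forms of $A$, and the term of $A$ vanishes.

\paragraph{Step 2: Bounding one term.}
Let $A$ be closed with $m=|A|\geq1$. The function $\Psi$ is unchanged if a permutation of $\F$ is applied to all slots of one colour. The same is then true of $\Psi_A$, so $\Psi_A$ depends only on which slots of $A$ of the same colour have equal values. The marginal density of $n\leq t\leq q/2$ cells of one colour is at most $q^n/(q(q-1)\cdots(q-n+1))\leq2^n$. Hence $0\leq\Psi_A\leq2^m$.

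Give each $s\in A$ a new independent uniform variable $\delta_s$, its \emph{dummy}. Then
\begin{equation}\label{alt}
\Psi^A(f(z))=\E_\delta\Bigl[\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,\Psi_A\bigl((f_s(z))_{s\in B},(\delta_s)_{s\in A\setminus B}\bigr)\Bigr].
\end{equation}
A \emph{link} is an equation $g=g'$ with $g\in\{f_s,\delta_s\}$ and $g'\in\{f_{s'},\delta_{s'}\}$, where $s,s'$ are distinct slots of $A$ of the same colour. These two slots are its \emph{ends}. We identify the link with the form $g-g'$, up to sign. It is non-zero, because any three of the forms and dummies are linearly independent. A set of links is a \emph{cover} if every slot of $A$ is an end of one of them.

Suppose that for given $z$ and $\delta$, some $s\in A$ is not an end of any satisfied link. Then in every term of~\eqref{alt}, the value at $s$ differs from all other values of its colour. Adding $s$ to $B$ only changes the sign of the term, so the sum is zero. Thus the sum vanishes unless the satisfied links form a cover, and it is always at most $4^m$ in absolute value.

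We may therefore discard $A$ if it has no cover. Otherwise let $\rho=\rho(A)$ be the least rank of a cover, so that $1\leq\rho\leq m$. There are at most $2m^2$ links, and $\rho$ independent links hold together with probability $q^{-\rho}$. Using $(m/\rho)^\rho\leq e^{m/e}$, we get
\[
\binom{2m^2}{\rho}\leq(2e\rho)^\rho(m/\rho)^{2\rho}\leq15^m\rho^\rho.
\]
It follows that
\begin{equation}\label{oneterm}
\bigl|\E[\Psi^A(f(z))]\bigr|\leq60^{|A|}\theta^\rho,\qquad\text{where }\theta=\rho/q\leq2kt/q\leq2k\beta.
\end{equation}

\paragraph{Step 3: The structure of $A$.}
Let $T$ be the set of queries with an output slot in $A$. As $A$ is closed, every cell slot of $A$ is contained in a query of $T$. Join two queries of $T$ if they share a cell, and call the connected components \emph{pieces}. Each slot of $A$ belongs to exactly one piece. The \emph{variables} of a piece are the $z_v$ for the cells of its queries and the dummies of its slots. Different pieces have disjoint variables. So the slots of a piece form a closed set, and by Step~1 there are at least four of them.

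Fix a cover of rank $\rho$. Call a link \emph{internal} if both its ends are in the same piece. Choose a basis among the links of the cover by starting with a maximal independent set of internal links and extending it. If a piece has an internal link in the cover, then it has one in the basis, since the pieces have disjoint variables. Let $\deg P$ be the number of ends of basis links in the piece $P$, counted with multiplicity. Then $\sum_P\deg P=2\rho$.

The \emph{trace} of a link on $P$ is obtained by setting all variables outside $P$ to zero. The trace of any link of the cover is spanned by the traces of the basis links with an end in $P$.

\medskip\noindent\textbf{Claim 1.} \emph{Every piece $P$ has $\deg P\geq2$. If $\deg P=2$, then $P$ contains an exceptional query.}
\medskip

If the cover has no internal link in $P$, then for each slot $s$ of $P$, one of $\pm f_s,\pm\delta_s$ is a trace. Three of these are independent, so $\deg P\geq3$. Otherwise the basis has an internal link $g_1-g_2$ in $P$, and $\deg P\geq2$.

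Suppose that $\deg P=2$. Then all traces on $P$ are multiples of $g_1-g_2$. Pick a slot $s$ of $P$ that is not an end of this link, and a link $g_3-g_4$ of the cover with $g_3\in\{f_s,\delta_s\}$. Since $g_1,g_2,g_3$ are independent, this link is internal, and
\[
g_3-g_4=\mu(g_1-g_2),\qquad\mu\neq0,
\]
with $g_1,g_2,g_3,g_4$ distinct. None of the four is a dummy, as it could not cancel, and they are not all forms of cell slots. By symmetry between the two links, we may assume that $g_1=f_{(a,j)}$ and $g_2=f_{(a',j)}$.

Assume for a contradiction that $a$ is not exceptional. Then $u_a$ and $u_{a'}$ differ on a set $D$ of at least $k-1\geq3$ positions. The form $g_1-g_2$ involves exactly the $2|D|\geq6$ cells in the symmetric difference of $a$ and $a'$. Hence the ends of $g_3-g_4$ are also output slots, say in position $j'$, and their two queries have the same symmetric difference. One of these queries contains two of the cells of $a$, so it equals $a$. The other one is then $a'$. As the four forms are distinct, $j'\neq j$. But now rows $j$ and $j'$ of $M$ are proportional on $D$, which contradicts the MDS property. This proves Claim~1.

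\medskip\noindent\textbf{Claim 2.} \emph{Every piece $P$ has a connected set $W_P$ of at most $2k\deg P$ of its cells that meets every query of $P$.}
\medskip

The traces of the basis links on $P$ involve at most $k\deg P$ variables, and no other variable occurs in the trace of a link of the cover. For each of these variables we mark at most one cell. For $z_v$ we mark $v$, and for the dummy of an output slot $(a,j)$ we mark any cell of $a$.

Every query $a$ of $P$ has an output slot $(a,j)$ that is an end of a link of the cover. This link involves either $\delta_{(a,j)}$ or a variable $z_v$ with $v$ a cell of $a$, because the blocks of $u$ are distinct and $M$ has no zero entries. So every query of $P$ contains a marked cell.

The marked cells of one query are mutually adjacent. If the marked set is disconnected, then $P$, being connected, has two queries that share a cell and whose marked cells lie in different components. Marking the shared cell reduces the number of components. Repeating this at most doubles the number of marked cells, and Claim~2 follows.

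\medskip
Let $W=\bigcup_PW_P$, so that $|W|\leq4k\rho$. Choose one \emph{root} in each $W_P$. If $\deg P=2$, we choose it in an exceptional query. Let $R$ be the set of roots, with $p_1$ coming from pieces of degree at least three and $p_2$ from pieces of degree two. Then
\begin{equation}\label{roots}
3p_1+2p_2\leq2\rho.
\end{equation}
Every cell of $W$ can be reached from $R$ inside $W$. Every slot of $A$ is a cell or an output slot of a query that meets $W$.

\paragraph{Step 4: Summing the terms.}
Fix $\rho$, $p_1$, $p_2$ and $R$. At most $\lambda(W)$ queries meet $W$, and each has $2k$ slots. So the sum of $60^{|A|}$ over all $A$ with a given $W$ is at most $61^{2k\lambda(W)}$.

Next we claim that
\begin{equation}\label{kraft}
\sum_W2^{-k\lambda(W)}\leq1,
\end{equation}
where the sum is over all $W\supseteq R$ whose cells can be reached from $R$ inside $W$. To see this, keep $R$, and keep every other cell independently with probability $1/2$. The set $W$ and its neighbours comprise at most $k\lambda(W)$ cells. So with probability at least $2^{-k\lambda(W)}$, the set reached from $R$ through kept cells is exactly $W$. These events are disjoint, which proves~\eqref{kraft}.

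To bound $\lambda(W)$, pad the list $(\lambda(v))_{v\in W}$ with zeros to length $n=4k\rho$. By convexity,~\eqref{loads} and $\theta\leq1/2$,
\[
K^{\lambda(W)/n}\leq\frac{k\beta q+n}{n}\leq\frac1\theta.
\]
Since $2\cdot61^2\leq2^{13}$, the choice of $K$ gives $(2\cdot61^2)^{k\lambda(W)}\leq\theta^{-\eta\rho}$. Together with~\eqref{oneterm} and~\eqref{kraft}, this shows that the sets $A$ with the given $\rho,p_1,p_2,R$ contribute at most $\theta^{(1-\eta)\rho}$ to~\eqref{goal}.

Put $\sigma=k(1+\nu)/q$. There are at most $q$ cells, and at most $\sigma q$ of them are in exceptional queries. As $\rho^p/p!\leq e^\rho$, the number of choices of $R$ is at most
\[
\frac{q^{p_1}}{p_1!}\cdot\frac{(\sigma q)^{p_2}}{p_2!}\leq e^{2\rho}\,\theta^{-p_1-p_2}\sigma^{p_2}.
\]
Thus the triple $(\rho,p_1,p_2)$ contributes at most
\begin{equation}\label{triple}
e^{2\rho}\,\theta^{\rho-p_1-p_2-\eta\rho}\,\sigma^{p_2}.
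\end{equation}
By~\eqref{roots}, $\rho-p_1-p_2\geq(\rho-p_2)/3\geq0$. Also $1/q\leq\theta\leq1$, and $\sigma\leq kq^{-\eps}\leq\theta^{\eps/2}$ for large $q$.

First consider $\rho\geq8/\eps$. Since $\eps/2\leq1/3$ and $\eta\leq\eps/4$, the expression~\eqref{triple} is at most $e^{2\rho}\theta^{\eps\rho/4}$. There are at most $(\rho+1)^2\leq4^\rho$ pairs $(p_1,p_2)$. By~\eqref{beta}, the total for this $\rho$ is at most
\[
(30\,\theta^{\eps/4})^\rho\leq2^{-\rho}\theta^{\eps\rho/8}\leq2^{-\rho}\rho/q.
\]
These bounds sum to at most $2/q$.

There remain $O(1)$ triples with $\rho<8/\eps$, and for them $\theta^{-\eta\rho}\leq q^{\eps/2}$. If $p_2\geq1$, then~\eqref{triple} is $O(\sigma q^{\eps/2})$. If $p_2=0$, then $\rho-p_1$ is a positive integer, and~\eqref{triple} is $O(q^{-1+\eps/2})$. This establishes~\eqref{goal}.
\end{proof}

\section{Handling the layout of AES}\label{aessec}
Two consecutive rounds of $A_r$ split into $k$ independent copies of $E_2$, one for each diagonal. This is the familiar super-box view of AES~\cite{DR}. We apply Lemma~\ref{two} to the last two rounds in this form. The first two rounds provide its hypotheses, and here we need that Lemma~\ref{spread} allows repeated entries.

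\begin{proof}[\textbf{Proof of Theorem~\ref{aes}}]
Fix a tuple $x$ of $t$ distinct arrays, and put $v=LS^{(1)}(x)$ and $u=LS^{(2)}(v)$. Write $v^{(j)}$ and $u^{(j)}$ for the tuples of $j$'th diagonals. The $j$'th column of the output is $E_2(u^{(j)})$, with independent copies of $E_2$ for the different $j$.

Take $K,\beta$ from Lemma~\ref{two} applied with $\eps/2$. Apply Lemma~\ref{spread} with $\ell=k$ to obtain $K',\beta'$, and apply it again to $K',\beta'$ with $\ell=k^2$ to obtain $K'',\beta''$. Let $c\leq\beta''/K''$, so that $x$ is $(K'',\beta'')$-spread.

We first check spreadness. A diagonal of $v$ has one character from each column. The sum of its $k$ characters is therefore a linear combination of all $k^2$ outputs of $S^{(1)}$, with non-zero coefficients. In other words, it is a tabulation function of the input array. With probability $1-O(1/q)$, the tuple of these sums is $(K',\beta')$-spread. Then so is $v^{(j)}$, because splitting a class of equal entries cannot increase the sum in the definition: $B^m+B^{m'}\leq B^{m+m'}$ for $B\geq2$ and $m,m'\geq1$. Given $v$, every position of $u$ is a tabulation function of some $v^{(j)}$. So with probability $1-O(1/q)$, all $k^2$ positions of $u$ are $(K,\beta)$-spread.

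Next fix two queries and a set $J$ of positions on one diagonal. We claim that the two arrays of $u$ agree on $J$ with probability at most $(2/(q-1))^{|J|}$. The positions of $J$ lie in distinct columns, so they are computed from distinct diagonals of $v$, using independent S-boxes. Let $I\subseteq J$ be the set of positions for which the two arrays of $v$ agree on the whole corresponding diagonal.

The two inputs differ on some diagonal. That diagonal is mapped to a column of $v$, which meets every diagonal once. By Lemma~\ref{pair}, $\Pr[I=I_0]\leq(q-1)^{-|I_0|}$ for each $I_0\subseteq J$. Given $v$, the same lemma bounds the probability of agreement on $J\setminus I$ by $(q-1)^{-|J\setminus I|}$. Summing over $I_0$ proves the claim.

Taking $|J|=k$, we see that each $u^{(j)}$ consists of distinct blocks, except with probability $O(t^2/q^k)=O(1/q)$. Taking $|J|=2$, we see that its expected number of exceptional indices is $O(t^2/q^2)=O(1)$. We now apply Lemma~\ref{two} to the $k$ independent copies of $E_2$, add the distances, and average over $u$. This gives $\Delta_t(A_4)=O(q^{-1+\eps/2})$, which is at most $q^{-1+\eps}$ when $c$ is small enough.

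For the lower bounds, take $t\leq q$ arrays that differ in only one position. After the first $L$, any two of them differ in all positions of one column and nowhere else, hence in exactly one position of each diagonal. After the second $L$ they differ everywhere. So their images under $A_3$ have distinct first characters, and the first bound follows as in Theorem~\ref{lower}. The counting argument for the second bound applies with $k^2$ in place of $k$.
\end{proof}

\end{document}
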